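# A short proof of the product theorem for cross-intersecting families with maximal covering number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m(k,\ell)$ be the maximum of $|\mathcal F||\mathcal G|$ over cross-intersecting pairs in which $\mathcal F$ is a $k$-graph with covering number $\ell$ and $\mathcal G$ is an $\ell$-graph with covering number $k$. Lin, Frankl and Wu bounded $m(k,\ell)$ for all $k,\ell\ge2$, and determined it when both parameters are large and $\log k<\ell<e^k$. We give a short, self-contained proof of their theorem. The proof gives the exact value, and all extremal pairs, whenever $\min\{k,\ell\}\ge3$ and $\max\{k,\ell\}\ge10^{12}$.

## 1. Introduction

All families consist of subsets of a finite ground set. A *$k$-graph* is a family of $k$-sets, and a *matching* is a family of pairwise disjoint sets. A *cover* of a family $\mathcal A$ is a set meeting all its members. The least size of a cover is $\tau(\mathcal A)$, with $\tau(\mathcal A)=\infty$ if $\emptyset\in\mathcal A$. Two families are *cross-intersecting* if every member of one covers the other.

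A *$(k,\ell)$-pair* consists of a $k$-graph $\mathcal F$ and an $\ell$-graph $\mathcal G$ that are cross-intersecting and satisfy $\tau(\mathcal F)=\ell$ and $\tau(\mathcal G)=k$. Let $m(k,\ell)$ be the maximum of $|\mathcal F||\mathcal G|$ over such pairs. By symmetry, we assume throughout that $k\ge\ell\ge2$. Put
$$M(k,\ell)=(\ell^{k-1}+\ell-1)(k^{\ell-1}+k-1).$$

### Previous results

Erdős and Lovász [3] introduced the problem for a single intersecting family. The best asymptotic bounds for that problem are in [5] and [10]. Lin, Frankl and Wu [8] introduced $m(k,\ell)$. Their main result (Theorems 1.5 and 1.6 of [8]) is that
$$M(k,\ell)\le m(k,\ell)\le(\ell+1)\ell^{k-1}k^{\ell-1},$$
and that $m(k,\ell)=M(k,\ell)$ if $k,\ell\ge N$ and $\log k<\ell<e^k$, where $N$ is an unspecified constant. I know of no other proof of this theorem.

By separate arguments, which are not revisited here, they also showed that $m(3,3)=121$ and determined $m(k,2)$. A variant for disjoint $3$-graphs is treated in [9].

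### What is new

We prove the following.

**Theorem.** *Let $k\ge\ell\ge2$.*

*(a) $M(k,\ell)\le m(k,\ell)\le(\ell+1)\ell^{k-1}k^{\ell-1}$.*

*(b) If $\ell\ge3$ and $k\ge10^{12}$, then $m(k,\ell)=M(k,\ell)$. The extremal pairs are exactly the standard pairs defined in Section 2.*

This contains the main result of [8]. Part (b) goes further: it drops the condition $\ell>\log k$ and does not require $\ell$ to be large. The condition $\ell\ge3$ is necessary, because $k$ disjoint $2$-sets and their $2^k$ minimum covers give the product $k2^k>M(k,2)$ for $k\ge4$. Together with the value of $m(k,2)$ from [8], part (b) determines $m(k,\ell)$ for all but finitely many pairs $(k,\ell)$.

The main contribution is the simpler proof. In [8], the exact value is derived from two recursive encodings of edges by integer sequences. These are followed by five claims, most of which concern degrees and an implicitly defined threshold. Here (b) follows from two union bounds (Lemmas 1 and 2) and one extremal choice (Lemma 3).

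The idea is that almost every member of $\mathcal F$ contains a set of size $O(\log k)$ that almost covers $\mathcal G$. These small sets turn out to have exactly one common point, which is the centre of the extremal configuration.

The upper bound in (a) is proved independently in Section 5. It uses the same inequality as [8], with Pascal's rule in place of the encoding.

### Sources of ideas

- The construction is from [8], and the last step of Section 4 follows the idea of Claim 4.7 there.
- Lemma 1 is the branching argument of Erdős and Lovász [3] and Gyárfás [6], with an error term added.
- Lemma 2 is folklore (compare [8, Lemma 4.2]). Its use to exclude intersections of intermediate size comes from Frankl [4]. See also [10], and the related arguments in [2] and [8, Lemma 4.1].
- The extremal choice in Lemma 3 is the usual way of finding a spread subfamily [1, 7].

No result from these papers is assumed.

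## 2. The construction and two union bounds

### Standard pairs

Let $\mathcal P$ be a matching of $\ell-1$ sets of size $k$, and let $\mathcal Q$ be a matching of $k-1$ sets of size $\ell$, such that $\mathcal P$ and $\mathcal Q$ are cross-intersecting. For example, take all rows but one and all columns but one of an $\ell\times k$ grid. Let $x$ be a point outside all these sets.

Let $\mathcal F$ consist of the members of $\mathcal P$, together with all sets formed by $x$ and one point from each member of $\mathcal Q$. Define $\mathcal G$ in the same way with $\mathcal P$ and $\mathcal Q$ exchanged. We call $(\mathcal F,\mathcal G)$ a *standard pair*.

These families are cross-intersecting, so $\tau(\mathcal F)\le\ell$. A cover of $\mathcal F$ containing $x$ needs $\ell-1$ further points to cover $\mathcal P$. A cover avoiding $x$ must contain a whole member of $\mathcal Q$. Hence $\tau(\mathcal F)=\ell$, and likewise $\tau(\mathcal G)=k$. Since $|\mathcal F||\mathcal G|=M(k,\ell)$, this proves the lower bound in (a).

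### Degree bounds

For a family $\mathcal A$ and a set $S$, write
$$\mathcal A(S)=\{A\setminus S:S\subseteq A\in\mathcal A\},\qquad \mathcal A(\overline S)=\{A\in\mathcal A:A\cap S=\emptyset\}.$$
We omit the braces when $S$ is a single point. Let $\Delta_j(\mathcal A)=\max_{|S|=j}|\mathcal A(S)|$, so that $\Delta_0(\mathcal A)=|\mathcal A|$.

**Lemma 1.** *Suppose that every member of $\mathcal W$ has at most $L$ points and is disjoint from at most $E$ members of $\mathcal B$. Then*
$$\Delta_j(\mathcal B)\le L\,\Delta_{j+1}(\mathcal B)+E\qquad\text{for }0\le j<\tau(\mathcal W).$$

*Proof.* Given a $j$-set $S$, choose $W\in\mathcal W$ disjoint from $S$. With at most $E$ exceptions, each member of $\mathcal B$ containing $S$ contains $S\cup\{w\}$ for some $w\in W$. ∎

Let $(\mathcal F,\mathcal G)$ be a $(k,\ell)$-pair and let $\mathcal B\subseteq\mathcal G$. Lemma 1 with $\mathcal W=\mathcal F$ and $E=0$ gives
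$$\Delta_j(\mathcal B)\le k\,\Delta_{j+1}(\mathcal B)\qquad(0\le j<\ell).\tag{1}$$
Since $\Delta_\ell(\mathcal G)=1$, this and the symmetric argument for $\mathcal F$ show that, for every set $S$,
$$|\mathcal G(S)|\le k^{\ell-|S|},\qquad |\mathcal F(S)|\le\ell^{k-|S|}.\tag{2}$$

**Lemma 2.** *If two $s$-sets $B,B'$ both cover $\mathcal A$, and $|B\cap B'|=\theta s$, then*
$$|\mathcal A|\le\bigl(1-\theta(1-\theta)\bigr)\max\{s\Delta_1(\mathcal A),\,s^2\Delta_2(\mathcal A)\}.$$

*Proof.* Each member of $\mathcal A$ contains either a point of $B\cap B'$, or a point from each of $B\setminus B'$ and $B'\setminus B$. Thus $|\mathcal A|\le\theta s\Delta_1(\mathcal A)+(1-\theta)^2s^2\Delta_2(\mathcal A)$. ∎

## 3. Small almost-covers

Fix a $(k,\ell)$-pair $(\mathcal F,\mathcal G)$ with $k\ge\ell\ge3$, and put
$$L=60\ln k,\qquad E=\frac{3k^{\ell-2}}{\ell},\qquad \mathcal V=\{V:\ |V|\le L,\ |\mathcal G(\overline V)|\le E\}.$$
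Call a member of $\mathcal F$ *exceptional* if it contains no member of $\mathcal V$.

**Lemma 3.** *At most $\ell^k/k^3$ members of $\mathcal F$ are exceptional.*

*Proof.* Let $\mathcal A$ be the family of exceptional members, and suppose that $|\mathcal A|>\ell^k/k^3$. Put $c=19/20$, and choose a set $V$ maximizing $(c\ell)^{|V|}|\mathcal A(V)|$. Comparing $V$ with $\emptyset$ and using (2), we get
$$\ell^k/k^3<(c\ell)^{|V|}|\mathcal A(V)|\le c^{|V|}\ell^k\le e^{-|V|/20}\ell^k .$$
So $|V|\le L$, and $V$ lies in an exceptional member. We show that $\mathcal B=\mathcal G(\overline V)$ has at most $E$ members. This gives $V\in\mathcal V$, a contradiction.

Comparing $V$ with its supersets gives $(c\ell)^j\Delta_j(\mathcal A(V))\le|\mathcal A(V)|$ for $j=1,2$. Any $G,G'\in\mathcal B$ both cover the nonempty family $\mathcal A(V)$. If $|G\cap G'|=\theta\ell$, Lemma 2 therefore gives $\theta(1-\theta)\le1-c^2<\frac16\cdot\frac56$. Hence
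$$|G\cap G'|<\ell/6\qquad\text{or}\qquad|G\setminus G'|<\ell/6.\tag{3}$$

Let $q=\lceil\ell/6\rceil$, and let $S$ be a $q$-subset of some $G\in\mathcal B$. By (3), every member of $\mathcal B$ containing $S$ contains one of the $\binom{\ell}{q-1}$ subsets of $G$ of size $\ell-q+1$. So (2) gives $\Delta_q(\mathcal B)\le\binom{\ell}{q-1}k^{q-1}\le k^{2q-2}$, and (1) gives
$$|\mathcal B|\le k^q\Delta_q(\mathcal B)\le k^{3q-2}.$$
If $\ell=3$, the right side equals $E$. If $\ell\ge4$, then $3q\le\ell-1$, so it is at most $k^{\ell-3}\le E$. ∎

## 4. Proof of part (b)

Let $k\ge\ell\ge3$ and $k\ge10^{12}$. Then $4L^3/k<1/10$, because $L<2000$ at $k=10^{12}$ and $(\ln k)^3/k$ is decreasing in this range.

Let $(\mathcal F,\mathcal G)$ be a $(k,\ell)$-pair with $|\mathcal F||\mathcal G|\ge M(k,\ell)$. We show that it is standard. Put
$$a=|\mathcal F|/\ell^{k-1},\qquad b=|\mathcal G|/k^{\ell-1}.$$
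Then $ab>1$. By (2), $b\le k$, so $a>1/k$. By Lemma 3, the exceptional members contribute at most $k^{-2}$ to $a$, and hence at most $1/k$ to $ab$. In particular, $\mathcal V$ is nonempty.

### Step 1: the members of $\mathcal V$ have exactly one common point

Put
$$H=\bigcap_{V\in\mathcal V}V,\qquad h=|H|,\qquad \mathcal W=\{V\setminus H:V\in\mathcal V\},\qquad \beta=\frac{|\mathcal G(\overline H)|}{k^{\ell-1}}.$$
By (2), $b\le h+\beta$. The members of $\mathcal W$ have no common point, so $\tau(\mathcal W)\ge2$.

Each member of $\mathcal W$ has at most $L$ points and is disjoint from at most $E$ members of $\mathcal G(\overline H)$. Let $t\in\{2,3\}$ with $t\le\tau(\mathcal W)$. Applying Lemma 1 $t$ times, and then (2), gives
$$|\mathcal G(\overline H)|\le L^tk^{\ell-t}+(1+L+\dots+L^{t-1})E\le L^t(k^{\ell-t}+E).$$
Consequently
$$\beta\le\frac{2L^2}{k}<\frac1{10},\qquad\text{and}\qquad \beta\le\frac{4L^3}{k\ell}<\frac1{10\ell}\ \text{ if }\tau(\mathcal W)\ge3.\tag{4}$$

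Suppose that $\tau(\mathcal W)=2$, and let $\{y,z\}$ be a minimum cover of $\mathcal W$. Then $y,z\notin H$, and every non-exceptional member of $\mathcal F$ contains $H\cup\{y\}$ or $H\cup\{z\}$. By (2), these members contribute at most $2\ell^{-h}$ to $a$. Since $h\ell^{-h}\le1/3$,
$$ab\le2\ell^{-h}(h+\beta)+\frac1k\le\frac23+\frac15+\frac1k<1,$$
a contradiction.

Thus $\tau(\mathcal W)\ge3$, and the second bound in (4) applies. Every non-exceptional member of $\mathcal F$ contains $H$, so (2) gives
$$1<ab\le\ell^{1-h}(h+\beta)+\frac1k\le h\ell^{1-h}+\frac1{10}+\frac1k .$$
But $h\ell^{1-h}\le2/3$ unless $h=1$. Hence $H=\{x\}$ for some point $x$. All members of $\mathcal F(\overline x)$ are exceptional, and we have shown that
$$|\mathcal F(\overline x)|\le k^{-2}\ell^{k-1},\qquad b\le1+\frac1{10\ell}.\tag{5}$$

### Step 2: the members avoiding $x$ form matchings

If two distinct $s$-sets intersect in $\theta s>0$ points, then $\theta(1-\theta)\ge(s-1)/s^2\ge1/(2s)$.

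Suppose that two distinct members of $\mathcal G(\overline x)$ intersect. Both cover $\mathcal F(x)$, so Lemma 2 and (2) give $|\mathcal F(x)|\le(1-\frac1{2\ell})\ell^{k-1}$. By (5),
$$ab\le\Bigl(1-\frac1{2\ell}+\frac1{k^2}\Bigr)\Bigl(1+\frac1{10\ell}\Bigr)<1,$$
a contradiction. So $\mathcal G(\overline x)$ is a matching. The family $\mathcal F(x)$ is nonempty because $a>k^{-2}$, and its members are $(k-1)$-sets covering this matching. Hence $|\mathcal G(\overline x)|\le k-1$.

Suppose next that two distinct members of $\mathcal F(\overline x)$ intersect. Applying Lemma 2 and (2) to $\mathcal G(x)$ gives
$$|\mathcal G|\le\Bigl(1-\frac1{2k}\Bigr)k^{\ell-1}+k-1\le\Bigl(1-\frac1{4k}\Bigr)(k^{\ell-1}+k-1).$$
Also $|\mathcal F|\le(1+k^{-2})\ell^{k-1}$ by (2) and (5). Then $|\mathcal F||\mathcal G|<M(k,\ell)$, a contradiction. So $\mathcal F(\overline x)$ is a matching. The family $\mathcal G(x)$ is nonempty because $|\mathcal G|\ge\tau(\mathcal G)=k$. As before, it follows that $|\mathcal F(\overline x)|\le\ell-1$.

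Together with (2), we now have
$$|\mathcal F(x)|\le\ell^{k-1},\quad|\mathcal F(\overline x)|\le\ell-1,\quad|\mathcal G(x)|\le k^{\ell-1},\quad|\mathcal G(\overline x)|\le k-1.$$
Since $|\mathcal F||\mathcal G|\ge M(k,\ell)$, all four are equalities. Each member of $\mathcal F(x)$ therefore consists of one point from each member of $\mathcal G(\overline x)$, and all $\ell^{k-1}$ choices occur. The symmetric statement holds for $\mathcal G(x)$. Thus the pair is standard, with $\mathcal P=\mathcal F(\overline x)$ and $\mathcal Q=\mathcal G(\overline x)$. ∎

## 5. Proof of the upper bound in part (a)

The following inequality is a form of [8, Lemma 2.7].

**Lemma 4.** *Let $r,s,t\ge0$ be integers with $r\le k$. Let an $r$-graph $\mathcal A$ and an $s$-graph $\mathcal B$ be cross-intersecting, with $|\mathcal A(S)|\le\ell^{r-|S|}$ and $|\mathcal B(S)|\le k^{s-|S|}$ for every set $S$. If $|\mathcal B|>tk^{s-1}$, then*
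$$|\mathcal A|\le\binom{s+t}{t+1}\ell^{r-t-1}.$$

*Proof.* We use induction on $r+s$. There is nothing to prove if $\mathcal A$ is empty. Otherwise both families are nonempty, so $r,s\ge1$. A member of $\mathcal A$ covers $\mathcal B$, so some point $x$ satisfies
$$|\mathcal B(x)|\ge|\mathcal B|/k>tk^{s-2}.$$
Also $|\mathcal B(\overline x)|>(t-1)k^{s-1}$, because $|\mathcal B(x)|\le k^{s-1}$.

Apply the induction hypothesis to $(\mathcal A(\overline x),\mathcal B(x))$ with parameters $(r,s-1,t)$, and to $(\mathcal A(x),\mathcal B(\overline x))$ with parameters $(r-1,s,t-1)$. This gives
$$|\mathcal A(\overline x)|\le\binom{s+t-1}{t+1}\ell^{r-t-1},\qquad|\mathcal A(x)|\le\binom{s+t-1}{t}\ell^{r-t-1}.$$
When $t=0$, the second bound needs no induction, since it is the hypothesis $|\mathcal A(x)|\le\ell^{r-1}$. Adding the two bounds completes the proof. ∎

Given a $(k,\ell)$-pair, choose the integer $t\ge0$ with $tk^{\ell-1}<|\mathcal G|\le(t+1)k^{\ell-1}$. By (2), Lemma 4 applies with $r=k$ and $s=\ell$. Hence
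$$\frac{|\mathcal F||\mathcal G|}{\ell^{k-1}k^{\ell-1}}\le(t+1)\binom{\ell+t}{t+1}\ell^{-t}=\ell\prod_{i=1}^t\Bigl(\frac1i+\frac1\ell\Bigr)\le\ell+1,$$
because every factor with $i\ge2$ is at most $1$. This completes the proof of the Theorem. ∎

## References

[1] R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, *Ann. of Math.* 194 (2021), 795–815.

[2] A. Arman and T. Retter, An upper bound for the size of a $k$-uniform intersecting family with covering number $k$, *J. Combin. Theory Ser. A* 147 (2017), 18–26.

[3] P. Erdős and L. Lovász, Problems and results on 3-chromatic hypergraphs and some related questions, in *Infinite and Finite Sets*, Colloq. Math. Soc. János Bolyai 10 (1975), 609–627.

[4] P. Frankl, A near-exponential improvement of a bound of Erdős and Lovász on maximal intersecting families, *Combin. Probab. Comput.* 28 (2019), 733–739.

[5] P. Frankl, J. Wang, Y. Yang and Y. Zhang, The maximum size of intersecting $k$-graphs with covering number $k$, arXiv:2610.37315 (2026).

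[6] A. Gyárfás, Partition covers and blocking sets in hypergraphs (in Hungarian), *MTA SZTAKI Tanulmányok* 71 (1977).

[7] A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, *Adv. Math.* 445 (2024); arXiv:2203.13379.

[8] L. Lin, P. Frankl and H. Wu, On the product of cross-intersecting families with maximal covering number, arXiv:2606.01817 (2026).

[9] A. F. Ramos, D. B. Hulak and R. J. G. B. de Queiroz, A sharp product bound for disjoint cross-intersecting 3-graphs with covering number three, arXiv:2609.26206 (2026).

[10] D. Zakharov, On the size of maximal intersecting families, *Combin. Probab. Comput.* 33 (2024), 32–49.
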